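\documentclass[10pt,a4paper,onecolumn]{IEEEtran}

\usepackage{amsfonts,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\field}{{\mathbb{F}}}
\newcommand{\code}{{\mathcal{C}}}
\newcommand{\grsmn}[3]{{\mathcal{G}_{#1}{\left(#2,#3\right)}}}

\begin{document}

\title{Sidon Spaces by Cross-Multiplication,\\with Applications to Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roth, Raviv, and Tamo constructed $k$-dimensional Sidon spaces in $\field_{q^n}$ for every divisor~$k$ of~$n$ with $n\ge 3k$, and also for $n=2k$ when $q\ge 3$. In this note, a short proof of their theorem is given, which treats both ranges at once. Cross-multiplying two elements that the space shares with one of its cyclic shifts shows that all shared elements come from the roots of a single polynomial of degree at most~$q$.

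Since the argument bounds intersections directly, it also yields the associated cyclic subspace codes, including the multi-orbit codes that reach about half of the sphere-packing bound.
\end{abstract}

\begin{IEEEkeywords}
Sidon spaces, Cyclic subspace codes, Network coding.
\end{IEEEkeywords}

\section{Introduction}\label{section:introduction}

Let $q$ be a prime power, and write $\grsmn{q}{n}{k}$ for the collection of $\field_q$-subspaces of $\field_{q^n}$ that have dimension~$k$. In their work on a linear analogue of Vosper's theorem, Bachoc, Serra, and Z\'emor singled out the subspaces in which a product determines its two factors as far as it possibly can.

\begin{definition}[\cite{BSZ}]\label{definition:Sidon}
We call $V\in\grsmn{q}{n}{k}$ a \emph{Sidon space} if every relation $ab=cd$ among nonzero elements of~$V$ satisfies $\{a\field_q,b\field_q\}=\{c\field_q,d\field_q\}$.
\end{definition}

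These spaces are closely tied to the codes used in random network coding~\cite{KK}. A \emph{subspace code} is a set $\code\subseteq\grsmn{q}{n}{k}$, the distance between $U$ and~$V$ being $2k-2\dim(U\cap V)$. It is \emph{cyclic}~\cite{EV} if, together with~$V$, it contains the \emph{cyclic shifts} $\alpha V$ for all $\alpha\in\field_{q^n}^*$. Trautmann \emph{et al.} proposed the following.

\begin{conjecture}[\cite{TMBR}]\label{conjecture:cyclic}
Whenever $2\le k\le n/2$, some cyclic code in $\grsmn{q}{n}{k}$ has $(q^n{-}1)/(q{-}1)$ codewords and minimum distance $2k{-}2$.
\end{conjecture}

The main theorem of Roth, Raviv, and Tamo~\cite[Thms.~12 and~16]{RRT} states that $\{u+u^q\gamma \,:\, u\in\field_{q^k}\}$ is a Sidon space if the minimal polynomial of~$\gamma$ over $\field_{q^k}$ has degree at least~$3$, or has degree~$2$ and a constant term that is not a $(q{-}1)$st power in $\field_{q^k}$. It implies Conjecture~\ref{conjecture:cyclic} for $q\ge3$ and even~$n$, and for every~$q$ when $k$ is at most some divisor of~$n$ below $n/2$.

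We are aware of three earlier arguments. The original one is a factoring algorithm: it recovers all three coefficients of $(u+u^qx)(v+v^qx)$ from the value at $x=\gamma$, and then extracts the roots. For $n=2k$, the recovery involves passing to the basis $\{1,\gamma\}$ and inverting a linearized polynomial, and $\gamma$ is supplied by irreducibility criteria that depend on the parity of~$q$. Zullo~\cite[Sec.~3]{Zullo} treats $n=2k$ by expanding a shift $\alpha$ in the same basis. This leads to a linearized polynomial of degree up to~$q^2$, whose kernel is bounded by a theorem of Gow and Quinlan~\cite{GQ}. Castello \emph{et al.}~\cite[Secs.~3 and~4]{CPSZ} treat $n\ge 3k$, for a much wider class of subspaces, by cross-multiplying, comparing three coefficients, and solving the resulting system case by case. For $n=2k$ they appeal to~\cite{RRT}.

In this note, we prove the full theorem by one short argument. The simplification is that, after cross-multiplying, \emph{the middle coefficient is not needed}. The two outer coefficients already show that a shift acts on the parameter~$u$ as multiplication by a constant, and substituting this back leaves an equation of degree at most~$q$. Thus nothing is expanded in a basis, inverted, or factored, and the cases $n=2k$ and $n\ge 3k$ need not be separated. The only facts used are that a finite field has a primitive element and that a nonzero polynomial has no more roots than its degree.

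The constructions and the statements below are those of~\cite{RRT}, and several ingredients have precedents. Subtracting two products to get a low-degree polynomial that vanishes at~$\gamma$ goes back to Bose and Chowla~\cite{BC}. The hypothesis on the constant term serves here, as in~\cite{RRT}, to prevent it from being equal to $\delta/\delta^q$. Cross-multiplication is used in~\cite{CPSZ}, and Ben-Sasson \emph{et al.}~\cite{BEGR} bound the intersections of a different family of subspaces by a polynomial of degree~$q$. We do not revisit the factoring algorithm of~\cite{RRT}, or its results on other families of Sidon spaces and on $r$-Sidon spaces.

Section~\ref{section:preliminaries} describes the choice of~$\gamma$, Section~\ref{section:construction} proves the theorem, and Section~\ref{section:applications} derives the codes.

\section{Preliminaries}\label{section:preliminaries}

Throughout, $k$ divides~$n$ and $K\triangleq\field_{q^k}\subseteq\field_{q^n}$. Dimensions are taken over~$\field_q$. We put $W\triangleq\{y^{q-1} \,:\, y\in K\}$. Since $q-1$ divides $|K^*|$, a power $w^i$ of a primitive element $w$ of~$K$ lies in~$W$ exactly when $q-1$ divides~$i$.

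\begin{definition}\label{definition:admissible}
An element $\gamma\in\field_{q^n}\setminus K$ is \emph{admissible} if it is not a root of any polynomial $x^2+c_1x+c_0$ with $c_1\in K$ and $c_0\in W$.
\end{definition}

In other words, the minimal polynomial of~$\gamma$ over~$K$ either has degree at least~$3$, or is quadratic with constant term outside~$W$. This covers all the elements allowed in~\cite[Constructions~11 and~15]{RRT}.

\begin{lemma}\label{lemma:primitive}
If $n\ge 3k$, or if $n=2k$ and $q\ge3$, then every primitive element $\gamma$ of $\field_{q^n}$ is admissible.
\end{lemma}

\begin{proof}
The minimal polynomial of~$\gamma$ over~$K$ has degree $n/k$. If $n=2k$, its constant term is $\gamma^{q^k+1}$, which is primitive in~$K$ and so lies outside~$W$ when $q\ge3$.
\end{proof}

\section{Construction of Sidon Spaces}\label{section:construction}

\begin{construction}[{\cite[Constructions~11 and~15]{RRT}}]\label{construction:main}
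Given an admissible $\gamma\in\field_{q^n}$, put $V\triangleq\{u+u^q\gamma \,:\, u\in K\}$.
\end{construction}

The map $u\mapsto u+u^q\gamma$ is $\field_q$-linear, and it is injective on~$K$ because $\gamma\notin K$. Hence $V\in\grsmn{q}{n}{k}$.

\begin{theorem}\label{theorem:main}
The subspace $V$ of Construction~\ref{construction:main} satisfies $\dim(V\cap\alpha V)\le1$ for every $\alpha\in\field_{q^n}\setminus\field_q$, and is a Sidon space.
\end{theorem}

\begin{proof}
The elements of $V\cap\alpha V$ correspond to the solutions $(u,v)\in K^2$ of
\begin{equation}\label{equation:shift}
\alpha\,(u+u^q\gamma)=v+v^q\gamma .
\end{equation}
We may assume that there is a solution $(s,t)$ with $s\ne0$; fix one. For any solution $(u,v)$, cross-multiplication gives
\[
0=(u+u^q\gamma)(t+t^q\gamma)-(s+s^q\gamma)(v+v^q\gamma)=\delta+\varepsilon\gamma+\delta^q\gamma^2,
\]
where $\delta\triangleq ut-sv$ and $\varepsilon\in K$. If $\delta\ne0$, then dividing by $\delta^q$ contradicts admissibility, as $\delta^{1-q}\in W$. So $v=\rho u$ for the constant $\rho\triangleq t/s$, and~\eqref{equation:shift} becomes
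\begin{equation}\label{equation:degreeq}
(\alpha-\rho)\,u+(\alpha-\rho^q)\gamma\,u^q=0 .
\end{equation}
The two coefficients cannot both vanish, since $\alpha=\rho=\rho^q$ would put $\alpha$ in~$\field_q$. Hence there are at most $q$ values of~$u$, and $\dim(V\cap\alpha V)\le 1$.

Now let $ab=cd\ne0$ with $a,b,c,d\in V$, and take $\alpha\triangleq a/c=d/b$. If $\alpha\in\field_q$, then $a\field_q=c\field_q$ and $b\field_q=d\field_q$. Otherwise $a$ and~$d$ both lie in $V\cap\alpha V$, so $a\field_q=d\field_q$, and therefore $b\field_q=c\field_q$.
\end{proof}

By Lemma~\ref{lemma:primitive}, Sidon spaces thus exist in $\grsmn{q}{n}{k}$ for every divisor $k\le n/3$ of~$n$, and for $k=n/2$ when $q\ge3$.

\begin{remark}
The products of two elements of a Sidon space of dimension $k\ge3$ span a space of dimension at least~$2k$ \cite[Thm.~18]{BSZ}. So $n=2k$ is optimal for such~$k$. As observed in~\cite{RRT}, the space~$V$ attains this lower bound, since all its products lie in $\{A+B\gamma+A^q\gamma^2 \,:\, A,B\in K\}$.\qed
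\end{remark}

\begin{remark}
The proof also covers the variant in which $u^q$ is replaced by $u^{q^e}$ with $\gcd(e,k)=1$ (cf.~\cite[Rem.~18]{RRT}). Indeed, $\delta^{1-q^e}\in W$, and the elements of~$K$ fixed by $y\mapsto y^{q^e}$ are those of~$\field_q$. The analogue of~\eqref{equation:degreeq} is therefore nontrivial. For a nonzero solution~$u$ it determines $u^{q^e-1}$, and hence $u\field_q$.\qed
\end{remark}

\section{Applications to Cyclic Subspace Codes}\label{section:applications}

\subsection{Codes with one orbit}

The first assertion of Theorem~\ref{theorem:main} is already a statement about distances, and it gives~\cite[Cor.~35]{RRT} at once.

\begin{corollary}\label{corollary:conjecture}
Let $k$ divide $n$, where either $n\ge3k$, or $n=2k$ and $q\ge3$. For every $2\le\ell\le k$, there is a cyclic code in $\grsmn{q}{n}{\ell}$ with $(q^n{-}1)/(q{-}1)$ codewords and minimum distance $2\ell{-}2$.
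\end{corollary}

\begin{proof}
Construct $V$ from a primitive~$\gamma$, and take the cyclic shifts of an $\ell$-dimensional subspace $U\subseteq V$. Two shifts $\alpha U$ and $\beta U$ coincide if $\alpha/\beta\in\field_q$, and otherwise meet in dimension at most $1<\ell$ by Theorem~\ref{theorem:main}. This gives the cardinality, and shows that all distances are at least $2\ell{-}2$. Equality occurs, since $a\in U\cap(a/b)U$ for linearly independent $a,b\in U$.
\end{proof}

\subsection{Codes with several orbits}

The same argument applies to the shifts of two different subspaces, and proves~\cite[Lemma~38]{RRT}.

\begin{construction}[{\cite[Construction~37]{RRT}}]\label{construction:multi}
Let $q\ge3$, $k\ge2$, and $n=2k$. Choose $\gamma\in\field_{q^n}\setminus K$ whose minimal polynomial over~$K$ has a constant term~$w$ that is primitive in~$K$; any primitive element of $\field_{q^n}$ will do. With $\tau\triangleq\lfloor(q{-}1)/2\rfloor$, let $\code$ consist of all cyclic shifts of the subspaces
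\[
V_i\triangleq\{u+u^qw^i\gamma \,:\, u\in K\},\qquad 0\le i<\tau .
\]
\end{construction}

\begin{theorem}\label{theorem:multi}
The cyclic code $\code\subseteq\grsmn{q}{n}{k}$ has $\tau(q^n{-}1)/(q{-}1)$ codewords and minimum distance $2k{-}2$.
\end{theorem}

\begin{proof}
As in Corollary~\ref{corollary:conjecture}, it suffices to show for $\alpha\in\field_{q^n}^*$ that $\dim(\alpha V_i\cap V_j)\le1$ unless $i=j$ and $\alpha\in\field_q$. The elements of this intersection correspond to the solutions $(u,v)\in K^2$ of
\[
\alpha\,(u+u^qw^i\gamma)=v+v^qw^j\gamma .
\]
We may again fix a solution $(s,t)$ with $s\ne0$. Cross-multiplying with any solution $(u,v)$ gives $\delta+\varepsilon\gamma+w^{i+j}\delta^q\gamma^2=0$, where $\delta\triangleq ut-sv$ and $\varepsilon\in K$. If $\delta\ne0$, comparison with the minimal polynomial of~$\gamma$ yields $w^{i+j+1}=\delta^{1-q}\in W$, which is impossible because $0<i+j+1<q-1$. So $v=\rho u$ with $\rho\triangleq t/s$, and
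\[
(\alpha-\rho)\,u+(\alpha w^i-\rho^qw^j)\gamma\,u^q=0 .
\]
This leaves at most $q$ values of~$u$, unless both coefficients vanish. In that case $\alpha=\rho\in K^*$ and $w^{i-j}=\alpha^{q-1}\in W$. As $|i-j|<q-1$, we get $i=j$ and $\alpha^{q-1}=1$, that is, $\alpha\in\field_q$.
\end{proof}

In a code of minimum distance $2k{-}2$, each two-dimensional subspace lies in at most one codeword. For $n=2k$, counting these subspaces gives the sphere-packing bound~\cite{EV}
\[
|\code|\le (q^n-1)\cdot\frac{q^{2k-1}-1}{(q^k-1)(q^{k-1}-1)} .
\]
As $k$ grows, the ratio of the cardinality in Theorem~\ref{theorem:multi} to this bound tends to $\tau/(q{-}1)$, which is $1/2$ for odd~$q$ and $(q{-}2)/(2q{-}2)$ for even~$q$.

\end{document}
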